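\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\UC}{\texttt{UCouple}}
\newcommand{\Ind}{\texttt{Independence}}
\newcommand{\qrO}[1]{\phi^{#1\text{-qrO}}}

\title{Quasirandomness and exchangeable representations\\
whose lower-order variables are orientations}
\author{Claude}
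\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exchangeable random structure can be generated from independent variables attached to finite
sets of vertices. It satisfies $\UC[\ell]$ when it is independent from the variables on sets of size
at most $\ell$. The main theorem of Coregliano and Towsner says that these variables can then be
removed from the representation, provided that each larger set also carries a random linear order.
We show that this is false for every $\ell\geq2$. In fact $\UC[\ell]$ never implies $\Ind[1]$, so a
question of Coregliano and Razborov has a negative answer.

We give a short proof of a corrected theorem for all $\ell$: the small sets can be stripped of
everything except their linear orders. For $\ell\leq1$ this is exactly the original statement. It is
enough to keep the orders on sets of prime size, and no prime can be spared.
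\end{abstract}

\section{Introduction}

The following procedure builds a random structure on an infinite set of vertices:
\begin{itemize}
\item give each pair $e$ a random \emph{reference direction};
\item for each pair $e$ and vertex $w\notin e$, pick $t_{e,w}\in\ZZ/4$ uniformly and independently;
\item record the differences $t_{e,w}-t_{e,w'}$, and for each $w\notin e$ record a direction of $e$,
  namely the reference direction if $t_{e,w}$ is even and the opposite one otherwise.
\end{itemize}
Reversing the reference direction of $e$ has the same effect on the record as adding $1$ to every
$t_{e,w}$. So the record is independent from the reference directions, which are the only data
attached to pairs. Nevertheless the directions cannot be dispensed with. Without them, exchanging
the two ends of $e$ would have to shift all the $t_{e,w}$ by one odd constant, and two such shifts
do not give the identity of $\ZZ/4$.

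By the Aldous--Hoover Theorem~\cite{Ald81,Hoo79}, every dissociated exchangeable structure can be
generated from independent variables indexed by non-empty finite sets. Coregliano and
Razborov~\cite{CR23} compared two ways in which the variables on sets of size at most $\ell$ can be
irrelevant. The structure may be probabilistically independent from them ($\UC[\ell]$), or it may
have a representation that never reads them ($\Ind[\ell]$). The random tournament separates the two
for $\ell=1$, and they asked whether $\UC[\ell]$ implies $\Ind[\ell']$ for $\ell'<\ell$.

Coregliano and Towsner~\cite{CT24} approached this by adding a random linear order on each finite
set, as in Crane and Towsner~\cite{CT18}. Their main theorem says that $\UC[\ell]$ is equivalent to
having a representation that reads neither variables nor orders on sets of size at most $\ell$, and
they deduce a positive answer to the question.

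\emph{We do not prove that theorem as stated, because it is false for $\ell\geq2$}. The procedure
above is a counterexample for $\ell=2$, and Theorem~\ref{thm:counter} gives one for each $\ell\geq2$.
We prove instead that the orders on small sets are the only obstruction (Theorem~\ref{thm:main}).
A singleton has only one order, so this includes the theorem of~\cite{CT24} in both cases where it
is true, $\ell=0$ and $\ell=1$.

The proof needs none of the types, spaces of Markov kernels or uniqueness theorems of~\cite{CT24}.
To see the idea, let $\ell=1$. We would like to replace all vertex variables by one constant. This is
illegitimate, since a representation can behave arbitrarily on the diagonal. It is legitimate,
however, if we only look at tuples containing at most one frozen vertex. So we give every finite set
$A$ with $|A|\geq2$ its own infinite supply of auxiliary vertices, count their randomness as data of
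$A$, and freeze only the original vertices. This produces the part of the structure in which no two
original vertices meet. We sample the rest from its conditional law, and one conditional
independence lemma shows that this can be done locally.

Several ingredients come from earlier work. Removing one level at a time, using the order on a set
to make a sampling map equivariant, and passing from orders to orientations follow~\cite{CT24}.
Proving conditional independence by moving vertices into an infinite reservoir is the standard step
in proofs of the Aldous--Hoover Theorem~\cite{Ald81,Kal05,Aus08}. Our use of one reservoir per set is
modeled on barycentric subdivision. The algebra behind the counterexample is a non-split cover of
the set of pairs, which is known in model theory; see Evans and Pastori~\cite{EP11}.

\subsection{Organization}

Section~\ref{sec:basic} contains the definitions and statements, and Section~\ref{sec:counter} the
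counterexamples. Sections~\ref{sec:aux} and~\ref{sec:sample} prove the hard implication of the
corrected theorem. Section~\ref{sec:sim} translates it into the language of orientations, and
Section~\ref{sec:conc} lists some consequences and questions.

\section{Notation, basic definitions and main theorems}\label{sec:basic}

Write $[k]=\{1,\dots,k\}$, and let $r(V)$ be the set of non-empty finite subsets of $V$. When $\ell$
is fixed, a finite set is \emph{low} if it has at most $\ell$ elements and \emph{high} otherwise.
Languages are finite and relational, theories are universal, and a predicate $P$ of arity $k(P)$
holds only on injective tuples.

\subsection{Representations}

For $d\in\NN$ and a countable set $V$, a point $x\in\cE^{(d)}_V$ has a coordinate $x_B=(\xi_B,<_B)$
for each $B\in r(V)$, where $\xi_B\in[0,1]$ and $<_B$ is a list of $d$ linear orders on $B$. In a
\emph{random} point all these entries are independent and uniform. (Nothing changes if $[0,1]$ is
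replaced by another atomless standard probability space.) An injection $\alpha\colon U\to V$ pulls
points and structures on $V$ back to $U$; we write $\alpha^*$ for both maps.

A \emph{$d$-Euclidean structure} $\cN$ assigns a Borel set $\cN_P\subseteq\cE^{(d)}_{[k(P)]}$ to each
predicate $P$. It turns $x\in\cE^{(d)}_V$ into a structure $M^\cN_V(x)$ on $V$ by
\[
  M^\cN_V(x)\vDash P(\alpha)\iff\alpha^*(x)\in\cN_P.
\]
For random $x$, the law of $M^\cN_{\NN_+}(x)$ is the \emph{limit} $\phi_\cN$ that $\cN$
\emph{represents}. It is exchangeable, so it is invariant under pullback along injections. It is a
limit of the theory $T$ if it is concentrated on models of $T$.

\begin{definition}
A $d$-Euclidean structure $\cN$ is
\begin{itemize}
\item \emph{$\ell$-independent} if no $\cN_P$ depends on $\xi_B$ or $<_B$ for low $B$;
\item \emph{$\ell$-discrete} if no $\cN_P$ depends on $\xi_B$ for low $B$;
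\item \emph{weakly $\ell$-independent} if, for random $x$, the structure $M^\cN_{\NN_+}(x)$ is
  independent from the family of low coordinates of $x$.
\end{itemize}
A limit is \emph{$\ast$-$\ell$-independent} if it has an $\ell$-independent representation for some
$d$. It satisfies $\Ind[\ell]$ if it has one with $d=0$.
\end{definition}

A limit has \emph{rank at most $\ell$} if it has a $0$-Euclidean representation that reads only low
coordinates. A \emph{coupling} of $\phi$ and $\psi$ is a limit in the disjoint union of their
languages whose reducts are $\phi$ and $\psi$; the independent one is $\phi\otimes\psi$. A limit
satisfies $\UC[\ell]$ if it has exactly one coupling with each limit of rank at most $\ell$. Apart
from textbook measure theory, the only result we quote is the following.

\begin{theorem}[{\cite[Theorem~3.10]{CR23}}]\label{thm:CR}
For $\ell\geq1$, a $0$-Euclidean structure $\cN$ is weakly $\ell$-independent if and only if
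$\phi_\cN\in\UC[\ell]$.
\end{theorem}

\begin{lemma}\label{lem:weak}
The same holds for $d$-Euclidean structures, for all $d,\ell\in\NN$.
\end{lemma}

\begin{proof}
For $\ell=0$ both conditions always hold, so let $\ell\geq1$. Take independent uniform
$y_B=(\xi_B,\eta_B)\in[0,1]^2$ and order the vertices $v$ by $\eta_{\{v\}}$. For $|B|\geq2$, use
$\eta_B$ to choose $d$ independent uniform permutations of $[|B|]$, and apply them to the induced
order on $B$ to get $<_B$. The result is a random point $x$ of $\cE^{(d)}_{\NN_+}$, and $M^\cN(x)$,
as a function of $y$, is a $0$-Euclidean representation of $\phi_\cN$. The low coordinates of $x$ are
functions of those of $y$, while the high coordinates of $x$ are independent from the low ones of
$y$. Hence $M^\cN(x)$ has the same conditional law given the low part of $y$ as given the low part
of $x$. Apply Theorem~\ref{thm:CR}.
\end{proof}

This construction also shows that every limit has a $0$-Euclidean representation, and hence a
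$1$-Euclidean one.

A \emph{$k$-orientation} is a choice of a linear order on every $k$-set, viewed as a $k$-ary
relation. Let $T_k$ be the theory of $k$-orientations and let $\qrO{k}$ be the limit in which the
choices are independent and uniform. A \emph{quantifier-free definition} $I\colon T\leadsto T'$
assigns to each predicate of $T$ a quantifier-free formula of $T'$, in such a way that every model
$M$ of $T'$ yields a model $I^*(M)$ of $T$. It acts on limits by pushforward.

\subsection{Main theorems}

In~\cite[Theorem~2.2]{CT24} the following are claimed to be equivalent: (a)~$\phi\in\UC[\ell]$;
(b)~$\phi$ is $\ast$-$\ell$-independent; (c)~$\phi$ has an $\ell$-independent $1$-Euclidean
representation; (d)~$\phi=I^*(\psi\otimes\qrO{(\ell+1)})$ for some $\psi\in\Ind[\ell]$ and some
quantifier-free definition $I$. Here is the corrected statement. The letter $p$ always denotes a
prime.

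\begin{theorem}\label{thm:main}
Let $\phi$ be a limit of $T$ and let $\ell\in\NN$. The following are equivalent.
\begin{enumerate}
\item\label{m:uc} $\phi\in\UC[\ell]$.
\item\label{m:d} For some $d$, the limit $\phi$ has a $d$-Euclidean representation that is
  $\ell$-discrete and weakly $\ell$-independent.
\item\label{m:one} $\phi$ has such a representation with $d=1$.
\item\label{m:or} There are a limit $\psi\in\Ind[\ell]$ of some theory $T'$ and a quantifier-free
  definition $I\colon T\leadsto T'\cup\bigcup_{p\leq\ell+1}T_p$ with the following property. If $M$
  is sampled from $\psi\otimes\bigotimes_{p\leq\ell+1}\qrO{p}$, then $I^*(M)$ has law $\phi$ and is
  independent from the family of $p$-orientations of $M$ with $p\leq\ell$.
\end{enumerate}
\end{theorem}

For $\ell\leq1$, being $\ell$-discrete is the same as being $\ell$-independent, which implies weak
$\ell$-independence. There are also no primes $p\leq\ell$, and a $1$-orientation carries no
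information. So for $\ell\leq1$, items \ref{m:uc}--\ref{m:or} are precisely (a)--(d).

\begin{theorem}\label{thm:counter}
For every prime $p\leq\ell+1$ there is a limit $\phi_{p,\ell}\in\UC[\ell]$ such that each of its
representations depends on some $\xi_B$ with $|B|<p$ or on some $<_B$ with $|B|=p$.
\end{theorem}

In particular, for $\ell\geq2$ the limit $\phi_{2,\ell}$ neither satisfies $\Ind[1]$ nor is
$\ast$-$2$-independent. Each of (b), (c), (d) yields an $\ell$-independent representation, so
$\phi_{2,\ell}$ satisfies (a) and none of the others. It also refutes~\cite[Theorem~2.3]{CT24}, which
says that $\UC[\ell]$ implies $\Ind[\ell']$ for $\ell'<\ell$. Finally, $\phi_{p,\ell}$ shows that the
prime $p$ cannot be left out of item~\ref{m:or}.

\begin{table}[htb]
\centering
\begin{tabular}{lll}
\multicolumn{2}{l}{Result} & Proof location\\ \hline
Theorem~\ref{thm:main} & \ref{m:one}$\implies$\ref{m:d} & Immediate\\
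 & \ref{m:d}$\implies$\ref{m:uc} & Lemma~\ref{lem:weak}\\
 & \ref{m:uc}$\implies$\ref{m:one} & Section~\ref{sec:sample}\\
 & \ref{m:one}$\implies$\ref{m:or}$\implies$\ref{m:d} & Section~\ref{sec:sim}\\ \hline
Theorem~\ref{thm:counter} & & Section~\ref{sec:counter}
\end{tabular}
\caption{Where the main theorems are proved.}
\end{table}

\section{Necessity of lower-order orientations}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $m=\ell+1-p$. Below, $u=(u_0,\dots,u_{p-1})$ is an injective $p$-tuple and $w,w',w''$ are
injective $m$-tuples (empty if $m=0$), all four pairwise disjoint. Put $su=(u_1,\dots,u_{p-1},u_0)$
and let $[u]$ be the orbit of $u$ under $s$.

\medskip\noindent\emph{The limit.}
Take independent uniform values $t([u],w)\in\ZZ/p^2$. Each $(\ell+1)$-set $B$ is the set of entries
of finitely many pairs $([u],w)$. We generate their values from $\xi_B$, using $<_B$ to identify $B$
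with $[\ell+1]$. Let $i(u)\in\ZZ/p$ be the index $j$ that minimizes $\xi_{\{u_j\}}$, and set
\[
  C(u,w)=t([u],w)+i(u)\in\ZZ/p,\qquad D(u,w,w')=t([u],w)-t([u],w')\in\ZZ/p^2.
\]
With one predicate for each value of $C$ and each value of $D$, this is a $1$-Euclidean structure.
Let $\phi_{p,\ell}$ be its limit. Since $i(su)=i(u)-1$, almost surely
\begin{align}
  D(u,w,w')&=D(u,w,w'')-D(u,w',w''),\label{eq:cocycle}\\
  D(su,w,w')&=D(u,w,w'),\label{eq:Dsym}\\
  D(u,w,w')&\equiv C(u,w)-C(u,w')\pmod p,\label{eq:CD}\\
  C(su,w)&=C(u,w)-1.\label{eq:Csym}
\end{align}

\medskip\noindent\emph{It satisfies $\UC[\ell]$.}
Fix in advance a representative $\bar u$ of each orbit, and condition on the low coordinates. The
values $t'([u],w)=t([u],w)+i(\bar u)$, with $i(\bar u)$ lifted to $\{0,\dots,p-1\}$, are again
independent and uniform in $\ZZ/p^2$. We have $C(s^j\bar u,w)\equiv t'([u],w)-j\pmod p$ and
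$D(u,w,w')=t'([u],w)-t'([u],w')$. So the conditional law of $(C,D)$ does not depend on the low
coordinates, and Lemma~\ref{lem:weak} applies.

\medskip\noindent\emph{The obstruction.}
Suppose that some representation ignores all $\xi_B$ with $|B|<p$ and all $<_B$ with $|B|=p$. The
identities \eqref{eq:cocycle}--\eqref{eq:Csym} hold almost surely in it too. Fix $u,w,w',w''$, let
$U$ be the set of entries of $u$, and let $\sigma$ be the $p$-cycle on $U$ with $\sigma\circ u=su$,
extended by the identity outside $U$.

On subsets of $U$, the representation can read only $z=(\xi_U,(<_B)_{B\subsetneq U})$. Since $p$ is
prime, every $\sigma$-orbit of non-empty proper subsets of $U$ has length $p$. Hence there is a
$\sigma$-invariant choice of the orders $<_B$, and $\sigma^*z=z$ with positive probability. Fix a
$\sigma$-invariant value of $z$ given which the four identities hold almost surely. The remaining
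coordinates have their product law, which $\sigma^*$ preserves. Replacing $u$ by $su$ in $C$ or $D$
amounts to applying $\sigma^*$ to them.

Let $X$ consist of the coordinates on subsets of $U\cup w$ not contained in $U$, and define $X'$ in
the same way from $w'$. These are independent, and $C(u,w)=c(X)$ and $C(u,w')=c'(X')$ for some Borel
$c,c'$. In~\eqref{eq:cocycle}, fix typical values for all coordinates on sets that meet $w''$. The
left side does not involve them, and the two terms on the right become functions of $X$ and of $X'$.
So there are Borel $\tau,\tau'$ with values in $\ZZ/p^2$ such that almost surely
\[
  D(u,w,w')=\tau(X)-\tau'(X').
\]
By~\eqref{eq:Dsym}, $\tau(\sigma^*X)-\tau(X)=\tau'(\sigma^*X')-\tau'(X')$. The two sides are
independent, so they equal a constant $\kappa$ almost surely. Summing over the $p$ powers of $\sigma$
gives $p\kappa=0$ in $\ZZ/p^2$, that is, $\kappa\equiv0\pmod p$.

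Likewise, \eqref{eq:CD} gives $\tau(X)-c(X)\equiv\tau'(X')-c'(X')$, so $\tau(X)-c(X)$ is almost surely
constant modulo $p$. Then~\eqref{eq:Csym} gives $\kappa\equiv c(\sigma^*X)-c(X)=-1\pmod p$, a
contradiction.
\end{proof}

\begin{remark}
The argument of~\cite{CT24} appears to break in the proof of weak amalgamation, Lemma~9.5(i). There,
two points with the same amalgamating types on sets of size at most $k$ are assumed, by induction on
$k$, to have equal coordinates on sets of size less than $k$. But the inductive hypothesis concerns
the law obtained after averaging out the coordinates on $k$-sets. It gives no control once the types
of $k$-sets are prescribed as well. Theorem~\ref{thm:counter} does not depend on this diagnosis.
\end{remark}

\section{Auxiliary vertices}\label{sec:aux}

Fix $\ell\geq1$. Call the elements of $\NN_+$ \emph{original} vertices. For each high
$A\subseteq\NN_+$, introduce a set $V_A=\{A\}\times\NN_+$ of \emph{auxiliary} vertices, and let $V^*$
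be the set of all vertices of both kinds. For finite $A\subseteq\NN_+$ put
\[
  W_A=\bigcup_{C\subseteq A,\ C\text{ high}}V_C,\qquad\text{so that}\qquad
  W_A\cap W_{A'}=W_{A\cap A'}.
\]
A \emph{cell} is a pair $c=(B,A)$ of finite sets $B\subseteq A\subseteq\NN_+$. Its vertex set is
$S_c=B\cup W_A$, and it is low or high according as $B$ is. Cells are ordered by inclusion in both
entries. For a structure $K$ on $V^*$, write $K_c$ for its restriction to $S_c$ and $K_{<c}$ for the
finite family $(K_{c'})_{c'<c}$.

The first lemma says that high cells can be filled in locally. It uses only exchangeability.

\begin{lemma}\label{lem:ci}
Let $K$ be an exchangeable random structure on $V^*$ and let $c$ be a high cell. Then $K_c$ is
conditionally independent from $(K_{c'})_{c'\not\geq c}$ given $K_{<c}$.
\end{lemma}

\begin{proof}
Write $c=(B,A)$, and let $f$ be a real function of the restriction of $K$ to a finite set
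$F\subseteq S_c$. Choose an injection $\theta\colon V^*\to V^*$ that fixes
$F\cup(S_c\setminus V_B)$ pointwise and sends all other vertices into $V_B\setminus F$. For a cell
$c'=(B',A')\not\geq c$ there are two cases.
\begin{itemize}
\item If $B'\not\supseteq B$, then $\theta(S_{c'})\subseteq S_{(B\cap B',A)}$, because
  $V_B\subseteq W_A$.
\item If $B'\supseteq B$, then $A'\not\supseteq A$, and $\theta(S_{c'})\subseteq S_{(B,A\cap A')}$,
  because $V_B\subseteq W_{A\cap A'}$.
\end{itemize}
In both cases $\theta(S_{c'})$ lies in a cell strictly below $c$. Let $\cG$ and $\cG'$ be the
$\sigma$-algebras generated by the restrictions of $K$ and of $\theta^*K$, respectively, to the cells
$c'\not\geq c$. We have shown that $\cG'\subseteq\sigma(K_{<c})\subseteq\cG$. Since $\theta^*K$ has
the law of $K$ and gives the same value of $f$, the conditional expectations $\EE[f\mid\cG']$ and
$\EE[f\mid\cG]$ have the same $L^2$ norm. They are nested orthogonal projections, so they coincide,
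and both equal $\EE[f\mid K_{<c}]$ (this step is~\cite[Lemma~1.3]{Kal05}). A monotone class argument
finishes the proof.
\end{proof}

The second lemma says that low cells tolerate freezing. This is where quasirandomness enters.

\begin{lemma}\label{lem:freeze}
Let $\cN$ be a weakly $\ell$-independent $1$-Euclidean structure, let $x\in\cE^{(1)}_{V^*}$ be random
and let $K=M^\cN_{V^*}(x)$. For $a\in[0,1]$, let $x^a$ be obtained from $x$ by setting $\xi_B=a$ for
every $\ell$-set $B$ of original vertices, and let $K^a=M^\cN_{V^*}(x^a)$. Then for some $a$, the
families $(K^a_c)_{c\text{ low}}$ and $(K_c)_{c\text{ low}}$ have the same law.
\end{lemma}

\begin{proof}
For a predicate $P$ and an $\ell$-set $B\subseteq[k(P)]$, consider the sections of $\cN_P$ at
$\xi_B=a$ and at $\xi_B=b$. Let $\delta(a,b)$ be the measure of their symmetric difference, summed
over all $P$ and $B$. This is a Borel pseudometric on $[0,1]$, and it is separable because the
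measure algebras involved are. So the union of all Lebesgue-null open $\delta$-balls is null. Choose
$a$ outside this union. Then $J_\varepsilon=\{b\mid\delta(a,b)<\varepsilon\}$ has positive measure
for every $\varepsilon>0$.

Take atomic formulas $P_1(\alpha_1),\dots,P_n(\alpha_n)$, where each tuple $\alpha_j$ has at most
$\ell$ original vertices. Let $E$ be the event that $\xi_B\in J_\varepsilon$ for every $\ell$-set $B$
of original vertices contained in one of the $\alpha_j$. This event has positive probability and
depends only on low coordinates, so conditioning on it does not change the law of $K$. It does not
change the law of $K^a$ either, since $x^a$ is independent from $E$.

Each $\alpha_j$ contains at most one such set $B$. So, given $E$, the truth values of $P_j(\alpha_j)$
in $K$ and in $K^a$ differ with probability at most $\varepsilon$. The two laws of the vector of truth
values are therefore within $n\varepsilon$ in total variation. Let $\varepsilon\to0$.
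\end{proof}

\section{Sampling cell by cell}\label{sec:sample}

We use the transfer lemma~\cite[Theorem~6.10]{Kal02}: if $Y,Z$ are random elements of standard Borel
spaces, then there is a Borel map $h$ such that $(Y,h(Y,u))$ has the law of $(Y,Z)$ when $u$ is
uniform in $[0,1]$ and independent from $Y$.

\begin{proposition}\label{prop:step}
Let $\ell\geq1$. If $\phi\in\UC[\ell]$ has an $(\ell-1)$-discrete $1$-Euclidean representation $\cN$,
then it has an $\ell$-discrete one.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weak}, $\cN$ is weakly $\ell$-independent. Let $x$, $K$ and $a$ be as in
Lemma~\ref{lem:freeze}.

If $D\in r(V^*)$ contains an auxiliary vertex, its \emph{base} is the least $A$ with
$D\subseteq A\cup W_A$. A base is always high. A \emph{packet} at a high set $A$ consists of a
coordinate $x_D$ for each $D$ with base $A$ and a number $u_c\in[0,1]$ for each high cell $c=(B,A)$.
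The \emph{packet law} makes all entries independent and uniform.

A bijection $\beta\colon A\to A'$ extends to $A\cup W_A$ by $(C,j)\mapsto(\beta(C),j)$. In this way it
transports cells, structures on cells, and packets. It preserves the packet law and, by
exchangeability, the joint law of the $K_c$ with $c\leq(A,A)$.

For each $n>\ell$, fix a Borel map $g_n$ that sends the uniform measure on $[0,1]$ to the packet law
at $[n]$. For each high cell $c=(B,[n])$, fix a map $h_{B,n}$ given by the transfer lemma for
$Y=K_{<c}$ and $Z=K_c$.

\medskip\noindent\emph{The construction.}
Let $y=(\eta_A,\prec_A)_A$ be a point of $\cE^{(1)}_{\NN_+}$, and let $\alpha_A\colon[|A|]\to A$ list
$A$ in the order $\prec_A$. We define a structure $Z_c$ on $S_c$ for each cell $c=(B,A)$.
\begin{enumerate}[label=\arabic*.]
\item The packet at each high set $A$ is $g_{|A|}(\eta_A)$, transported by $\alpha_A$.
\item If $c$ is low, then $Z_c=M^\cN_{S_c}(\tilde x)$. Here $\tilde x_D$ is read from the packets if
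  $D$ contains an auxiliary vertex, and $\tilde x_D=(a,\prec_D)$ if $D\subseteq B$.
\item If $c$ is high, then recursively $Z_c=h_c(Z_{<c},u_c)$. Here $u_c$ is read from the packet at
  $A$, and $h_c$ is $h_{\alpha_A^{-1}(B),|A|}$, transported by $\alpha_A$.
\end{enumerate}
By induction on $c$, the structure $Z_{(B,A)}$ is a Borel function of the coordinates of $y$ on
subsets of $A$, and it does not depend on $\eta_D$ for low $D$. The construction commutes with
bijections between finite sets of original vertices, because all choices were made on the sets $[n]$
and transported along the orders of $y$.

\medskip\noindent\emph{Its law.}
We claim that, for random $y$, the family $(Z_c)_c$ has the law of $(K_c)_c$.

Conditionally on all the orders $\prec_A$, the packets are independent and have the packet law. So on
low cells $\tilde x$ is distributed like $x^a$, except that $\xi_D=a$ also for sets $D$ of fewer than
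$\ell$ original vertices. Since $\cN$ is $(\ell-1)$-discrete, it ignores these entries. By
Lemma~\ref{lem:freeze}, the claim holds for the family of all low cells.

Now add the high cells $(B,A)$ one at a time, in lexicographic order of $(\max A,|A|,|B|)$, breaking
ties arbitrarily. Let $c=(B,A)$ be the next one, and suppose that the claim holds for the family
$\cF$ of cells treated so far. This family contains every cell $c'<c$ and no cell $c'\geq c$. Let
$\kappa(z)$ be the conditional law of $K_c$ given $K_{<c}=z$. By Lemma~\ref{lem:ci}, the conditional
law of $K_c$ given $(K_{c'})_{c'\in\cF}$ is $\kappa(K_{<c})$.

For each of the finitely many possible values of $\alpha_A$, the map $h_c(z,\cdot)$ sends the uniform
measure to $\kappa(z)$ for almost every $z$ under the law of $K_{<c}$, which is also the law of
$Z_{<c}$. Moreover, $u_c$ is uniform and independent from the pair
$(\prec_A,(Z_{c'})_{c'\in\cF})$. So the conditional law of $Z_c$ given $(Z_{c'})_{c'\in\cF}$ is
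$\kappa(Z_{<c})$. This extends the claim to $\cF\cup\{c\}$, and the claim follows by induction.

\medskip\noindent\emph{The representation.}
For a predicate $P$ of arity $k$, put
\[
  \cH_P=\{y\in\cE^{(1)}_{[k]}\mid Z_{([k],[k])}(y)\vDash P(1,\dots,k)\}.
\]
Then $\cH$ is $\ell$-discrete. Since the construction commutes with bijections, $M^\cH_{\NN_+}(y)$
satisfies $P(\alpha)$ exactly when $Z_{(A,A)}$ does, where $A$ is the set of entries of $\alpha$. By the
claim, $M^\cH_{\NN_+}(y)$ has the law of the restriction of $K$ to $\NN_+$, which is $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \ref{m:uc}$\implies$\ref{m:one}]
Every $1$-Euclidean representation is $0$-discrete, and $\UC[\ell]$ implies $\UC[j]$ for $j\leq\ell$.
Applying Proposition~\ref{prop:step} at levels $1,\dots,\ell$ gives an $\ell$-discrete representation.
It is weakly $\ell$-independent by Lemma~\ref{lem:weak}.
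\end{proof}

\section{Simulating order variables with orientations of prime arity}\label{sec:sim}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \ref{m:one}$\implies$\ref{m:or}]
Let $\cN$ be as in~\ref{m:one}. Let $R$ consist of independent random $p$-orientations of $\NN_+$ for
all primes $p\leq\ell+1$. Independently, take independent uniform $\zeta_B\in[0,1]$ for high $B$.

We first define a linear order $o_B$ on each $B\in r(\NN_+)$, in a way that commutes with bijections.
If $|B|\geq\ell+2$, order the elements $v\in B$ by $\zeta_{B\setminus\{v\}}$; ties have probability
zero. If $|B|=n\leq\ell+1$, then $R|_B$ has no non-trivial automorphism. Indeed, some power of such an
automorphism would have prime order $p\leq n$ and so contain a $p$-cycle, which cannot preserve the
order on its own support. Fix a representative on $[n]$ of each isomorphism class. Exactly one
bijection $[n]\to B$ pulls $R|_B$ back to a representative; let $o_B$ be the order in which it lists
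$B$.

Define $x\in\cE^{(1)}_{\NN_+}$ as follows. For low $B$, put $x_B=(0,o_B)$. For high $B$, split
$\zeta_B$ into a uniform $\xi_B$ and an independent uniform permutation of $[|B|]$, and apply that
permutation to $o_B$ to get $<_B$. The order $o_B$ depends only on $R$ and on the $\zeta_D$ with
$D\subsetneq B$. By induction on $|B|$, the high coordinates of $x$ have their product law and are
independent from $R$.

On a finite vertex set, each choice of low orders has positive probability in a random point. As
$\cN$ is $\ell$-discrete and weakly $\ell$-independent, it generates the law prescribed by $\phi$ for
every such choice. Therefore $M^\cN_{\NN_+}(x)$ has law $\phi$ and is independent from $R$.

Almost surely, the truth of $P(\alpha)$ in this structure is a fixed Borel function of $\alpha^*R$
and $\alpha^*\zeta$. For each of the finitely many values $\rho$ of $\alpha^*R$, introduce a predicate
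$P_\rho$, defined from $\zeta$ by substituting $\rho$ into this function. These predicates form an
$\ell$-independent $0$-Euclidean structure; let $\psi$ be its limit. Define
\[
  I(P)(\bar v)=\bigvee_\rho\bigl(P_\rho(\bar v)\wedge
  \text{``the orientations on $\bar v$ are $\rho$''}\bigr).
\]
Applied to $R$ and the $P_\rho$, this formula gives back $M^\cN_{\NN_+}(x)$.

Finally, let $T'$ be the universal theory whose finite models are the structures of positive
probability under $\psi$. Every finite model of $T'\cup\bigcup_pT_p$ has positive probability under
the independent coupling. Its image under $I^*$ then has positive probability under $\phi$, so it is a
model of $T$. Hence $I$ is a quantifier-free definition as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \ref{m:or}$\implies$\ref{m:d}]
Take an $\ell$-independent $0$-Euclidean representation of $\psi$, read each $p$-orientation from the
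order variables on $p$-sets, and apply $I$. This is an $\ell$-discrete $1$-Euclidean representation of
$\phi$. The only low entries it reads are the $p$-orientations with $p\leq\ell$, and its output is
independent from these by hypothesis. So it is weakly $\ell$-independent.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

The limits $\phi_{2,\ell}$ show that $\UC[\ell]$ does not imply $\Ind[\ell']$ for any
$\ell,\ell'\geq1$. These are the separations left open in~\cite{CR23}. With order variables allowed,
every $\UC[\ell]$ limit with $\ell\geq1$ is $\ast$-$1$-independent by Theorem~\ref{thm:main}, and
Theorem~\ref{thm:counter} shows that $1$ cannot be replaced by $2$.

One consequence used in~\cite[Section~11]{CT24} survives. In Section~\ref{sec:sim} we may let $R$ be a
uniformly random linear order of the vertices and let $o_B$ be its restriction to $B$. The same proof
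then shows that every $\UC[\ell]$ limit is obtained by a quantifier-free definition from the
independent coupling of an $\Ind[\ell]$ limit with the linear order.

Two questions remain. Which $\UC[\ell]$ limits are $\ast$-$\ell$-independent? Our obstructions come
from the non-split extension of $\ZZ/p$ by $\ZZ/p$, which suggests that the answer may be
cohomological. Also, our examples use several asymmetric predicates. Is there a uniform hypergraph
limit that satisfies $\UC[2]$ but not $\Ind[1]$?

\end{document}
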